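\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\bM}{\mathbb M}
\newcommand{\bA}{\mathbb A}
\newcommand{\bI}{\mathbb I}
\newcommand{\nn}{\mathbf n}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title[Open compressible flows below the exponent $3/2$]{Asymptotic compactness and stationary statistical solutions for open compressible flows below the exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

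\begin{document}

\begin{abstract}
Fanelli, Feireisl and Hofmanov\'a proved that bounded trajectories of the three-dimensional barotropic Navier--Stokes system with inflow and outflow are asymptotically compact, and generate stationary statistical solutions, if the adiabatic exponent satisfies $\gamma>3/2$. We prove this for all $\gamma>6/5$, in the same class of solutions. For $9/8<\gamma\le 6/5$ we obtain the same conclusions except for the energy inequality of the limit. We also obtain global existence in these ranges. The main new estimate excludes concentration of kinetic energy at the boundary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $Q\subset\R^3$ be a bounded $C^2$ domain with outer normal $\nn$. We consider
\begin{equation}\label{NS}
\begin{gathered}
\partial_t\rho+\dv m=0,\qquad
\partial_t m+\dv(\rho u\otimes u)+\nabla p(\rho)=\dv\bS+\rho g,\qquad m=\rho u,\\
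\bS=\mu\big(\nabla u+\nabla u^T-\tfrac23\dv u\,\bI\big)+\lambda\dv u\,\bI,\qquad
u|_{\partial Q}=u_b,\qquad \rho|_{\Gamma_{\rm in}}=\rho_b .
\end{gathered}
\end{equation}
Here $\mu>0$, $\lambda\ge0$, $g\in C(\ov Q)$, $u_b\in C^1(\ov Q)$ and $0<\rho_b\in C(\partial Q)$. We put $\Gamma_{\rm in}=\{u_b\cdot\nn<0\}$ and $\Gamma_{\rm out}=\partial Q\setminus\Gamma_{\rm in}$. The pressure $p\in C^1[0,\infty)\cap C^2(0,\infty)$ satisfies
\begin{equation}\label{P}
p(0)=0,\qquad p'(z)\ge \underline a z^{\gamma-1}\quad(z>0),\qquad p'(z)\le \ov a z^{\gamma-1}\quad(z>1),
\end{equation}
with $\underline a>0$ and $\gamma>1$. Let $P(z)=z\int_1^zp(y)y^{-2}dy$ and
$\mathcal E=\int_Q\big(\frac12\rho|u-u_b|^2+P(\rho)\big)dx$.

Call $b\in C^1[0,\infty)$ \emph{admissible} if $b'$ has compact support. A \emph{weak solution} $[\rho,m]$ on an open interval $J$ has the following properties.
\begin{itemize}
\item $0\le\rho\in C_w(J;L^\gamma)$ and $m=\rho u\in C_w(J;L^{2\gamma/(\gamma+1)})$, where $u-u_b\in L^2_{\rm loc}(J;H^1_0)$ and $\rho|u|^2\in L^\infty_{\rm loc}(J;L^1)$.
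\item The momentum equation holds in $\mathcal D'(J\times Q)$.
\item There is $0\le\rho_\partial\in L^\gamma_{\rm loc}(J;L^\gamma(\partial Q,|u_b\cdot\nn|dS))$, equal to $\rho_b$ on $\Gamma_{\rm in}$, such that
\[
\iint(\rho\,\partial_t\varphi+m\cdot\nabla\varphi)=\int_J\!\int_{\partial Q}\varphi\rho_\partial\, u_b\cdot\nn
\qquad\text{for }\varphi\in C^1_c(J\times\ov Q).
\]
\item For admissible $b$ and $\varphi\in C^1_c(J\times(Q\cup\Gamma_{\rm in}))$,
\begin{equation}\label{ren}
\iint\Big(b(\rho)(\partial_t\varphi+u\cdot\nabla\varphi)-(\rho b'(\rho)-b(\rho))\dv u\,\varphi\Big)
=\int_J\!\int_{\Gamma_{\rm in}}\varphi\, b(\rho_b)\,u_b\cdot\nn .
\end{equation}
\end{itemize}
It is a \emph{finite energy weak solution} if in addition, in $\mathcal D'(J)$,
\begin{multline}\label{EI}
\mathcal E'+\int_Q\bS:\nabla u+\int_{\partial Q}P(\rho_\partial)\,u_b\cdot\nn\\
\le\int_Q\Big((\bS-\rho u\otimes u-p(\rho)\bI):\nabla u_b+\tfrac12m\cdot\nabla|u_b|^2+\rho g\cdot(u-u_b)\Big).
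\end{multline}
This is the notion of solution used in \cite{FFH}.

As there, let $H=L^1(Q)\times W^{-k_0,2}(Q;\R^3)$ with $k_0>3/2$. Let $\mathcal T=C(\R;H)$ with the topology of locally uniform convergence, and let $S_t$ be the time shift. The set $\mathcal U(\ov E)$ consists of the finite energy weak solutions on $\R$ with $\sup_t\mathcal E\le\ov E$. A \emph{stationary statistical solution} is identified with its law: a shift invariant Borel probability measure on $\mathcal T$ carried by finite energy weak solutions.

\subsection{Known results}
Fanelli, Feireisl and Hofmanov\'a \cite[Theorems 1.1, 1.2, 1.4, 3.1]{FFH} proved the following for $\gamma>3/2$. The set $\mathcal U(\ov E)$ is compact. The $\omega$-limit set of a bounded trajectory lies in $\mathcal U(\ov E)$ and carries a stationary statistical solution. Time averages converge if that solution is unique. They describe $\gamma>3/2$ as ``so far indispensable both for the existence theory and asymptotic compactness''. It is also the threshold in the Lions--Feireisl theory \cite{Li,FNP} and in the existence theory with inflow and outflow \cite{CJN,FF}. It excludes air, for which $\gamma=7/5$.

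Two recent preprints lower the threshold for the initial value problem without inflow or outflow. Hong, Peng and Zhu \cite{HPZ} prove existence on the torus for $\gamma>4/3$, and state in a remark that this extends to smooth bounded domains. Liu and Zhang \cite{LZ} prove existence in $\R^3$ for $\gamma>9/8$. Thus, to my knowledge, the best previous exponent is $3/2$ for open systems, and the best exponent claimed in a bounded domain is $4/3$.

\subsection{New results}

\begin{theorem}\label{main}
Let $[\rho_n,m_n]$ be finite energy weak solutions on $(t_n,\infty)$, where $-\infty\le t_n\to-\infty$. Suppose that $\mathcal E_n(t)\le\ov E$ for all $t>t_n$.
\begin{enumerate}
\item[(a)] If $\gamma>6/5$, a subsequence converges in $H$, locally uniformly in time, to an element of $\mathcal U(\ov E)$. In particular, $\mathcal U(\ov E)$ is compact in $\mathcal T$.
\item[(b)] If $\gamma>9/8$, a subsequence converges in the same sense to a weak solution on $\R$ with $\sup_t\mathcal E\le\ov E$.
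\end{enumerate}
\end{theorem}

\begin{corollary}\label{erg}
Let $\gamma>6/5$. Let $[\rho,m]$ be a finite energy weak solution on $(0,\infty)$ with $\limsup_{t\to\infty}\mathcal E\le\ov E$, regarded as an element of $\mathcal T$ by freezing it for $t\le1$.

Its $\omega$-limit set $\omega$ is a nonempty, compact, shift invariant subset of $\mathcal U(\ov E)$, and it carries an ergodic stationary statistical solution. If $\omega$ carries only one invariant probability measure $\mathcal V$, then
\[
\frac1T\int_0^TF(\rho(t),m(t))\,dt\longrightarrow\int_{\mathcal T}F(z(0))\,d\mathcal V(z)\qquad\text{for all }F\in C_b(H).
\]
For $9/8<\gamma\le6/5$ the same holds, except that the elements of $\omega$ are weak solutions for which \eqref{EI} is not asserted.
\end{corollary}

\begin{theorem}\label{exist}
Let $Q,u_b,\rho_b,g$ be smooth, and let $[\rho_0,m_0]$ have finite energy and positive mass. If $\gamma>9/8$, there is a weak solution on $(0,\infty)$, weakly continuous up to $t=0$, with these initial data. If $\gamma>6/5$, there is one that also satisfies \eqref{EI}.
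\end{theorem}

Bounded trajectories therefore exist in the new range of Theorem \ref{main}(a). For example, suppose that the symmetric part of $\nabla u_b$ is positive definite on $\ov Q$. This holds for $u_b=x-x_0$ with $x_0\notin\ov Q$, which has both inflow and outflow. Since $\rho(1+|u|)\le\eps(\rho|u|^2+p)+C_\eps$, inequality \eqref{EI} gives $\mathcal E'+c\,\mathcal E\le C$ for every finite energy weak solution.

The range $\gamma\le9/8$ remains open. So does the stability of \eqref{EI} for $9/8<\gamma\le6/5$.

\subsection{Method and credit}
In the interior we follow the strategy of \cite{LZ}. A projected form of Serre's determinant inequality \cite{Se} gives fractional regularity of the momentum, and that regularity replaces $\gamma>3/2$ in the Lions--Feireisl argument. The exponent $9/8$ is due to \cite{LZ}. We need a local and anisotropic version valid for every weak solution, and prove it in Section \ref{s:cell}. No result of \cite{HPZ,LZ} is assumed.

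The main new step is Theorem \ref{wall}. Interior estimates cannot give \eqref{EI} in the limit, because kinetic energy could concentrate on $\partial Q$. We cover a boundary layer by flat space-time cells and bound the normal stress in \emph{any} $n$ of them by a multiple of $1+(n/n_0)^{1/4}$, for a suitable $n_0$. The test field is normal to the boundary, as in the steady theory \cite{FSW}, but the thickness of its transition layer varies in space and time. Only a few cells can then carry a large stress, and the determinant estimate can be summed over the others. The damping of density oscillations in Section \ref{s:comp} follows the idea of \cite{Fe,FFH}.

\section{Preliminaries}\label{s:pre}

In Sections \ref{s:pre}--\ref{s:wall}, $J$ is a bounded open interval and $I\Subset J$ is an interval. We assume only that $\rho\ge0$, that $u-u_b\in L^2(J;H^1_0)$, and that the two equations in \eqref{NS} hold in $\mathcal D'(J\times Q)$ with $p(\rho)$ replaced by a function $\Pi\ge1$, where
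\begin{equation}\label{A}
\rho^\gamma\le\Lambda\Pi,\qquad
\operatorname*{ess\,sup}_J\int_Q(\rho|u|^2+\Pi)\le\Lambda,\qquad
\int_J\|u\|_{H^1}^2\le\Lambda
\end{equation}
for some $\Lambda\ge1$. In applications $\Pi$ is the pressure plus one. Note that \eqref{A} remains true if $\gamma$ is decreased. In particular $\rho\le\Lambda\Pi$. Implicit constants may depend on $\Lambda,\gamma,I,J$ and the data.

Fix a smooth radial probability density $\eta$ supported in $\ov B_1$ and positive on $\ov B_{1/2}$. Put $\eta_s=s^{-3}\eta(\cdot/s)$. For other functions, $F_s=F*\eta_s$ is the convolution in $x$ of the extension by zero. The scales $s,\ell,\delta$ are negative powers of $2$.

Let $d=\operatorname{dist}(\cdot,\partial Q)$. Fix $d_0$ such that, on $\{d\le2d_0\}$, $d$ is $C^2$ and the nearest point projection $\pi$ is $C^1$. We use Hardy's inequality $\|v/d\|_2\lesssim\|\nabla v\|_2$ for $v\in H^1_0(Q)$.

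\begin{lemma}\label{pair}
Let $m\in L^1(\R^3;\R^3)$. Let $z\in H^1(\R^3;\R^3)$ be supported in a compact set $Z$, with $|m||z|\in L^1$. Then
\[
\Big|\int m\cdot z\Big|\lesssim\big(\ell^{-1}\|z\|_2+\|\nabla z\|_2\big)\sum_{s\le\ell}s\,\|m_s\|_{L^2(Z+B_\ell)} .
\]
\end{lemma}

\begin{proof}
By truncation of its components we may assume that $z$ is bounded. Then $\int m_s\cdot z_s\to\int m\cdot z$. Since $\eta$ is even,
\[
\int m\cdot z=\int m_\ell\cdot z_\ell+\sum_{s\le\ell}\int(m_{s/2}+m_s)\cdot(z_{s/2}-z_s).
\]
Now use $\|z_{s/2}-z_s\|_2\lesssim s\|\nabla z\|_2$.
\end{proof}

\section{The momentum on a flat cell}\label{s:cell}

Fix $\chi\in C_c^\infty((-3,3)^4)$ with $0\le\chi\le1$ and $\chi=1$ on $[-2,2]^4$. For $w\in\R^3$ define the linear map $L_w(t,x)=x-tw$ and the projection $\mathcal P_wF(y)=\int F(t,y+tw)\,dt$. The next lemma combines Serre's transport argument with the Fourier computation behind velocity averaging.

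\begin{lemma}\label{det}
Let $\bM$ be a field of symmetric positive semidefinite $4\times4$ matrices on $(-3,3)^4$, with
\[
\dv_{t,x}\bM=(0,\dv_x\bS+f),\qquad \mathcal M:=\|\bM\|_1+\|\bS\|_2+\|f\|_1<\infty .
\]
Put $\bA_w=\mathcal P_w(\chi L_w\bM L_w^T)$. There are $w^\pm\in B_1$, with first components $\pm w_1^\pm\ge1/2$, such that
\[
\int_{\R^3}\det(\bA_{w^\pm}*k)^{1/2}\lesssim\mathcal M^{3/2}\log(1/\eps)
\]
for every smooth even probability density $k$ supported in $\ov B_1$ with $\|\nabla k\|_1\le1/\eps$, where $\eps\le1/2$.
\end{lemma}

\begin{proof}
Let $\bS_w=\mathcal P_w(\chi\bS)$. For $\phi\in C_c^\infty(\R^3;\R^3)$ and $|w|\le 1$, testing the equation with $\chi L_w^T(\phi\circ L_w)$ gives
\begin{equation}\label{proj}
\Big|\int\bA_w:\nabla\phi-\int\bS_w:\nabla\phi\Big|\lesssim\mathcal M\|\phi\|_\infty .
\end{equation}
We have $\widehat{\bS_w}(\xi)=\widehat{\chi\bS}(-w\cdot\xi,\xi)$. Integrating first in the component of $w$ parallel to $\xi$, we get
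\[
\int_{B_1}\int_{\R^3}|\xi|\,|\widehat{\bS_w}(\xi)|^2\,d\xi\,dw\lesssim\|\bS\|_2^2 .
\]
So we can choose $w^\pm$ as stated with $\|\bS_{w^\pm}\|_{\dot H^{1/2}}\lesssim\mathcal M$.

Let $w=w^\pm$, $F=\det(\bA_w*k)^{1/2}$ and $Z=\int F$, and assume $Z>0$. By Brenier's theorem \cite{Br} there is a convex $1$-Lipschitz function $a$ on $\R^3$ whose gradient transports $F/Z$ to the uniform probability on $B_1$. By \cite{Mc}, the absolutely continuous part of $D^2a$ has determinant $|B_1|F/Z$ a.e.\ on $\{F>0\}$. The singular part is positive semidefinite.

The tensor $\bA_w*k$ is supported in $B_{10}$. Take a fixed cutoff $\zeta$ equal to $1$ on $B_{11}$, and set $\phi=k*(\zeta\nabla a)$. The inequality $A:B\ge3(\det A\det B)^{1/3}$ for positive semidefinite matrices gives
\[
\int\bA_w:\nabla\phi=\int(\bA_w*k):D^2a\gtrsim\int F^{2/3}(F/Z)^{1/3}=Z^{2/3}.
\]
By convexity $|D^2a|\lesssim\Delta a$. Hence $\|\phi\|_\infty+\|\phi\|_1+\|\nabla\phi\|_1\lesssim1$, and also $\|\nabla\phi\|_\infty\lesssim1/\eps$. It follows that
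\[
\|\phi\|_{\dot H^{1/2}}^2\simeq\int\frac{\|\phi(\cdot+y)-\phi\|_2^2}{|y|^4}\,dy
\lesssim\int\frac{\min(|y|,1)\min(|y|/\eps,1)}{|y|^4}\,dy\lesssim\log(1/\eps).
\]
Now \eqref{proj} gives $Z^{2/3}\lesssim\mathcal M\log^{1/2}(1/\eps)$.
\end{proof}

Let $U\ge1$ and $U\delta\le1$, and let $e_1,e_2,e_3$ be an orthonormal basis. A \emph{cell} $c$ is a translate of
\[
\{|t|\le\delta,\quad |x\cdot e_1|\le U\delta,\quad |x\cdot e_2|\le U\delta,\quad |x\cdot e_3|\le\delta\}
\]
whose concentric triple $c^*$ lies in $J\times Q$. Its \emph{weight} is
\begin{equation}\label{weight}
M(c)=\iint_{c^*}\Big(\rho|u|^2+U^2\big(\rho(u\cdot e_3)^2+\Pi\big)\Big)+U^2|c^*|^{1/2}\|\bS\|_{L^2(c^*)} .
\end{equation}

\begin{proposition}\label{cell}
Let $\theta=4/(4\gamma+1)$. For $s\le\delta/8$,
\[
s^2\iint_c|m_s|^2\lesssim\log(1/s)\big(s^{2\gamma-9/4}\,U^{-2}\delta^{-3/2}\big)^\theta M(c)^{1+\theta/2}+s^2\iint_{c^*}|\bS|^2 .
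\]
The constant is independent of $s,\delta,U$ and $c$.
\end{proposition}

\begin{proof}
Take the centre of $c$ as origin and the $e_i$ as coordinate axes. Write $M=M(c)$.

\emph{Step 1: rescaling.}
The tensor $\bM=\rho(1,u)\otimes(1,u)+\diag(0,\Pi,\Pi,\Pi)$ is positive semidefinite, and $\dv_{t,x}\bM=(0,\dv\bS+\rho g)$. Let $D=\delta\diag(U,U,1)$ and $G=\diag(\delta,D)$. The fields
\[
(\det G)\,G^{-1}(\bM\circ G)G^{-1},\qquad(\det G)\,D^{-1}(\bS\circ G)D^{-1},\qquad(\det G)\,D^{-1}(\rho g)\circ G
\]
satisfy the hypothesis of Lemma \ref{det} with $\mathcal M\lesssim(U\delta)^{-2}M$. Here we used $\rho\le\Lambda\Pi$.

Apply the lemma with $k(y)=(\det D)\eta_{8s}(Dy)$, for which $\|\nabla k\|_1\lesssim1/s$. Put
\[
v^\pm=Dw^\pm/\delta,\qquad \mathbb T^\pm=\rho(u-v^\pm)\otimes(u-v^\pm)+\Pi\,\bI,
\]
\[
\mathbb B^\pm(y)=\iint(\chi\circ G^{-1})\,\mathbb T^\pm(t,x)\,\eta_{8s}(y-x+tv^\pm)\,dx\,dt .
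\]
Then $\bA_{w^\pm}*k=(\det D)D^{-1}(\mathbb B^\pm\circ D)D^{-1}$. Since $\det D=U^2\delta^3$, we obtain
\begin{equation}\label{B}
\int(\det\mathbb B^\pm)^{1/2}\lesssim(\det D)^{1/2}\mathcal M^{3/2}\log(1/s)\lesssim U^{-2}\delta^{-3/2}M^{3/2}\log(1/s).
\end{equation}
Moreover $|v^\pm|\le U$ and $|v^+-v^-|\ge U$, so
\begin{equation}\label{two}
|u|^2+U^2\lesssim|u-v^+|^2+|u-v^-|^2 .
\end{equation}

\emph{Step 2: small boxes.}
Split $[-\delta,\delta]$ into intervals of length between $s/(2U)$ and $s/U$. Consider the boxes $q=I_q\times B(x_q,2s)$, where $I_q$ is one of these intervals and $x_q\in s\mathbb Z^3$ is within distance $s$ of the spatial section of $c$. These boxes have bounded overlap, and $\chi\circ G^{-1}=1$ on them. Put
\[
K_q=\iint_q(\rho|u|^2+U^2\rho+\Pi),\qquad\Pi_q=\iint_q\Pi,\qquad \mathbb T_q^\pm=\iint_q\mathbb T^\pm .
\]
Then $\sum_qK_q\lesssim M$.

Choose $t_q\in I_q$. If $(t,x)\in q$ and $|y-x_q+t_qv^\pm|<s$, then $|y-x+tv^\pm|\le4s$. Hence, as quadratic forms,
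\[
\mathbb B^\pm\gtrsim s^{-3}\sum_q\mathbf 1_{B(x_q-t_qv^\pm,\,s)}\,\mathbb T_q^\pm .
\]
By Minkowski's determinant inequality, $\det^{1/2}$ is monotone and superadditive on positive semidefinite $3\times3$ matrices. Also $\det(A+r\bI)\ge r^2(\operatorname{tr}A+r)$ for $A\ge0$ and $r\ge0$. Together with \eqref{B} and \eqref{two}, this gives
\begin{equation}\label{star}
\sum_qK_q^{1/2}\Pi_q\lesssim\sum_{q,\pm}(\det\mathbb T_q^\pm)^{1/2}\lesssim s^{3/2}U^{-2}\delta^{-3/2}M^{3/2}\log(1/s).
\end{equation}

\emph{Step 3: the momentum in a box.}
For $t\in I_q$ let $j_q(t)=s^3\sup_{B(x_q,s)}|m_s(t)|$. Then
\[
s^2\iint_c|m_s|^2\lesssim s^{-1}\sum_q\int_{I_q}j_q^2 .
\]
Bound $|m_s(t,x)|$ by its time average over $I_q$ plus its variation on $I_q$, and use the mollified momentum equation. Since $|I_q|^{-1}|m|\le s^{-1}(U^2\rho+\rho|u|^2)$, we get
\begin{equation}\label{j1}
\sup_{I_q}j_q\lesssim s^{-1}\Big(K_q+\iint_q|\bS|\Big).
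\end{equation}
If $\iint_q|\bS|>K_q$, Cauchy--Schwarz gives $s^{-1}\int_{I_q}j_q^2\lesssim s^2\iint_q|\bS|^2$. These boxes produce the last term in the proposition.

For the other boxes $j_q\lesssim K_q/s$. Let $a_q(t)$ and $b_q(t)$ be the integrals of $\Pi$ and of $\rho|u|^2$ over $B(x_q,2s)$. By H\"older's inequality and \eqref{A},
\[
j_q^2\lesssim s^{3-3/\gamma}a_q^{1/\gamma}b_q,\qquad b_q\le\Lambda .
\]
The exponent $\theta$ satisfies $2=\theta/2+2\gamma\theta$ and $\gamma\theta\ge1-\theta$. Therefore
\[
j_q^2=j_q^{\theta/2}(j_q^2)^{\gamma\theta}\lesssim(K_q/s)^{\theta/2}s^{3(\gamma-1)\theta}a_q^\theta b_q^{1-\theta}.
\]
Integrate over $I_q$ and use $1=\theta(\gamma+1/4)$:
\[
s^{-1}\int_{I_q}j_q^2\lesssim s^{\theta(2\gamma-15/4)}\big(K_q^{1/2}\Pi_q\big)^\theta K_q^{1-\theta}.
\]
Summing with H\"older's inequality, \eqref{star} and $\sum K_q\lesssim M$ completes the proof.
\end{proof}

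A compact subset of $J\times Q$ can be covered by finitely many fixed cells with $U=1$. So if $\gamma>9/8$, there is $\alpha=\alpha(\gamma)\in(0,1)$ such that, for compact $Z\subset Q$ and small $\ell$,
\begin{equation}\label{int}
\sum_{s\le\ell}s\,\|m_s\|_{L^2(I\times Z)}\le C_Z\,\ell^\alpha .
\end{equation}

\section{No concentration at the boundary}\label{s:wall}

\begin{theorem}\label{wall}
Assume \eqref{A} with $\gamma>6/5$. There is $\alpha'=\alpha'(\gamma)>0$ such that
\[
\int_I\int_{\{d<r\}}(\rho|u|^2+\Pi)\,dx\,dt\lesssim r^{\alpha'}\qquad(r>0).
\]
\end{theorem}

We begin with the normal stress. Put $e=\nabla d$ and $c_0=(2\Lambda)^{-1/2}$.

\begin{lemma}\label{normal}
Let $\sigma\ge1$, and let $h:\ov J\times\partial Q\to(0,d_0]$ be Lipschitz with
\[
|\partial_th|\le c_0,\qquad|\nabla_{\partial Q}h|^2\le4\sigma h .
\]
Extend it by $h(t,x)=h(t,\pi(x))$. Then
\[
\int_I\int_{\{d<h\}}\frac{\rho(u\cdot e)^2+\Pi}{h}\lesssim\sigma+\Big(\int_J\int_{\partial Q}\frac1h\Big)^{1/2},
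\]
with a constant independent of $\sigma$ and $h$.
\end{lemma}

\begin{proof}
Choose $\tilde e\in C^1(\ov Q;\R^3)$ equal to $e$ on $\{d\le d_0\}$. Choose $\psi\in C_c^\infty(J)$ with $0\le\psi\le1$ and $\psi=1$ on $I$. Let $f=\min(1,d/h)$, with $f=1$ where $d\ge d_0$.

The field $\psi f\tilde e$ is Lipschitz and vanishes on $\partial Q$. All fluxes in the momentum equation are integrable, so it is an admissible test field, by cutting off near $\partial Q$ and mollifying. The terms in which $f$ is not differentiated are $O(1)$ by \eqref{A}. Thus
\begin{equation}\label{ntest}
\iint_{\{d<h\}}\psi\Big(\rho(u\cdot e)(\partial_tf+u\cdot\nabla f)+\Pi\,e\cdot\nabla f\Big)\lesssim1+\|\nabla f\|_{L^2(J\times Q)} .
\end{equation}
On $\{d<h\}$ we have
\[
\partial_tf=-\frac{d}{h^2}\partial_th,\qquad\nabla f=\frac eh-\frac d{h^2}\nabla h,\qquad e\cdot\nabla h=0,\qquad|\nabla h|^2\lesssim\sigma h .
\]
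The bracket in \eqref{ntest} is therefore at least
\[
\frac1h\Big(\rho(u\cdot e)^2+\Pi-\rho|u\cdot e|\big(c_0+C|u|\sqrt{\sigma h}\big)\Big)
\ge\frac{\rho(u\cdot e)^2+\Pi}{2h}-C'\sigma\rho|u|^2 .
\]
Here we used Young's inequality and $c_0^2\rho\le\Pi/2$. Finally, integration along normal lines gives
$\|\nabla f\|_2^2\lesssim\int_J\int_{\partial Q}(h^{-1}+\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wall}]
It suffices to consider small $r$. Lemma \ref{normal} with $h=r$ and $\sigma=1$ gives $\int_I\int_{\{d<r\}}\Pi\lesssim r^{1/2}$. It remains to treat the kinetic energy.

By decreasing $\gamma$ we may assume $6/5<\gamma<5/4$. Then
\[
\theta>2/3,\qquad\kappa:=2\gamma-12/5>0 .
\]
For small $\delta$ and $s\le\delta/8$ put
\[
\mathcal L=\{10\delta\le d\le50\delta\},\qquad X(s,t)=s^2\int_{\mathcal L}|m_s(t)|^2\,dx .
\]
In Steps 1--4 we prove that, uniformly in $\delta$,
\begin{equation}\label{goal}
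\int_I\min\{1,X(s,t)\}\,dt\lesssim s^{\kappa/3}.
\end{equation}

\emph{Step 1: the cover.}
Set
\[
U=\min\{s^{-3/10},\delta^{-2/5}\},\qquad W=U\delta,\qquad\sigma=\frac1{U^2\delta}.
\]
Then $U\ge\delta^{-3/10}$, $\sigma\ge\delta^{-1/5}$ and $W^2=\delta/\sigma$. Thus $W^2\ll\delta\ll W$ for small $\delta$, uniformly in $s$.

Take a maximal $W/2$-separated set of points $y\in\partial Q$. Use the cells with parameters $\delta,U$, axis $e_3=e(y)$ and centres
\[
(j\delta,\ y+l\delta\,e(y)),\qquad j,l\in\mathbb Z,\quad\operatorname{dist}(j\delta,I)\le\delta,\quad9\le l\le51 .
\]
For $|x-y|\lesssim W$, the signed distance to $\partial Q$ equals $(x-y)\cdot e(y)+O(W^2)$. Consequently, for small $\delta$, these cells cover $I\times\mathcal L$ and their triples have bounded overlap. On each triple,
\begin{equation}\label{geom}
5\delta\le d\le55\delta,\qquad|\pi(x)-y|+|e(x)-e_3|\lesssim W .
\end{equation}
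The number of cells is $O(\delta^{-1}W^{-2})=O(\sigma/\delta^2)$.

\emph{Step 2: the total weight of $n$ cells.}
We claim that any $n$ distinct cells of the cover satisfy
\begin{equation}\label{pack}
\sum_{i=1}^nM(c_i)\lesssim1+(n/\sigma^5)^{1/4}.
\end{equation}
Let $t_i$ and $y_i$ be their central times and boundary points. Define
\[
h(t,y)=\min\Big\{d_0,\ 60\delta+\min_{i\le n}\big(c_0|t-t_i|+\sigma|y-y_i|^2\big)\Big\}.
\]
This function satisfies the hypotheses of Lemma \ref{normal}. By \eqref{geom} and $\sigma W^2=\delta$, we have $d<h\lesssim\delta$ on each $c_i^*$.

For $a\le d_0$, the subset $\{h<a\}$ of $J\times\partial Q$ has measure $\lesssim\min(1,na^2/\sigma)$. Hence
\[
\int_J\int_{\partial Q}\frac1h\lesssim1+\int_0^\infty\min(1,na^2/\sigma)\,\frac{da}{a^2}\lesssim1+(n/\sigma)^{1/2}.
\]
Apply Lemma \ref{normal} on an interval slightly larger than $I$. Since $U^2\delta=1/\sigma$,
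\[
U^2\sum_i\iint_{c_i^*}\big(\rho(u\cdot e)^2+\Pi\big)\lesssim\sigma^{-1}\big(\sigma+(n/\sigma)^{1/4}\big)=1+(n/\sigma^5)^{1/4}.
\]
Replacing $e$ by $e_3$ adds at most a multiple of $U^2W^2\iint\rho|u|^2\lesssim\sigma^{-2}$. The first terms in \eqref{weight} sum to $O(1)$. By Cauchy--Schwarz, the viscous terms sum to at most a multiple of
\[
U^2(n\delta^2W^2)^{1/2}=(n/\sigma^5)^{1/4}(n\delta^2/\sigma)^{1/4}\lesssim(n/\sigma^5)^{1/4}.
\]
This proves \eqref{pack}.

\emph{Step 3: cells of small weight.}
Number all cells in order of decreasing weight. By \eqref{pack},
\[
M(c_n)\lesssim n^{-1}+\sigma^{-5/4}n^{-3/4}.
\]
Since $\frac34(1+\theta/2)>1$, it follows that $\sum_{n>N}M(c_n)^{1+\theta/2}\lesssim N^{-\theta/2}$ for every real $N\in(0,\sigma^5]$. Proposition \ref{cell} gives
\begin{equation}\label{light}
s^2\sum_{n>N}\iint_{c_n}|m_s|^2\lesssim\log(1/s)\big(s^{2\gamma-9/4}\,U^{-2}\delta^{-3/2}N^{-1/2}\big)^\theta+s^2 .
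\end{equation}
Note that $2\gamma-9/4=\kappa+3/20$.

\emph{Step 4: the remaining cells.}
Suppose first that $\delta\le s^{3/4}$, so that $U=s^{-3/10}$. Take $N=\sigma^5$. Then
\[
U^{-2}\delta^{-3/2}N^{-1/2}=U^3\delta\le s^{-3/20},
\]
and the right side of \eqref{light} is $O(s^{\kappa\theta}\log(1/s))$.

Let $Y=\bigcup_{n\le N}c_n$. By \eqref{weight} and \eqref{pack}, $\iint_Y\Pi_s\lesssim U^{-2}=s^{3/5}$. Also $|m_s|^2\le\rho_s(\rho|u|^2)_s$, $\rho_s\lesssim\Pi_s^{1/\gamma}$ and $(\rho|u|^2)_s\lesssim s^{-3}$. Therefore
\[
s^2\iint_Y|m_s|^2\lesssim s^{2-3/\gamma}\iint_Y\Pi_s^{1/\gamma}\big((\rho|u|^2)_s\big)^{1-1/\gamma}
\lesssim s^{2-3/\gamma}s^{3/(5\gamma)}=s^{\kappa/\gamma}.
\]
This proves \eqref{goal} in the first case.

Suppose now that $\delta>s^{3/4}$, so that $U=\delta^{-2/5}$ and $\sigma^5=1/\delta$. Take $N=s^\kappa/\delta$. Then
\[
U^{-2}\delta^{-3/2}N^{-1/2}=\delta^{-1/5}s^{-\kappa/2}\le s^{-3/20-\kappa/2},
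\]
and the right side of \eqref{light} is $O(s^{\kappa\theta/2}\log(1/s))$. The time intervals of the cells $c_n$ with $n\le N$ have total length at most $2\delta N=2s^\kappa$. At those times we use $\min(1,X)\le1$. Since $\theta/2>1/3$, this proves \eqref{goal} in the second case.

\emph{Step 5: the kinetic energy.}
Let $v=u-u_b$. Choose a cutoff $0\le\phi\le1$ supported in $\{11\delta\le d\le49\delta\}$ and equal to $1$ on $\{20\delta\le d\le40\delta\}$, with $|\nabla\phi|\lesssim1/\delta$. By Hardy's inequality,
$\delta^{-1}\|\phi v\|_2+\|\nabla(\phi v)\|_2\lesssim\|\nabla v\|_2$.
Also $\int|m||\phi v|\lesssim1$ for a.e.\ $t$. Lemma \ref{pair} with $\ell=\delta/8$ therefore gives
\[
\Big|\int_Q\phi\,m\cdot v\Big|\lesssim(1+\|\nabla v\|_2)\sum_{s\le\delta/8}\min\{1,X(s,t)\}^{1/2}.
\]
Furthermore $\rho|u|^2\le2m\cdot v+\rho|u_b|^2$ and $\int\phi\rho\lesssim\delta^{1-1/\gamma}$. Cauchy--Schwarz in time and \eqref{goal} yield
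\[
\int_I\int_{\{20\delta\le d\le40\delta\}}\rho|u|^2\lesssim\delta^{\kappa/6}+\delta^{1-1/\gamma}.
\]
Summation over dyadic $\delta\le r$ finishes the proof.
\end{proof}

\section{Compactness}\label{s:comp}

Fix a smooth concave nondecreasing function $T$ with $T(z)=z$ on $[0,1]$ and $T=2$ on $[3,\infty)$. Put $T_k(z)=kT(z/k)$.

We use the following result of DiPerna and Lions \cite{DL}. Suppose that $f$ is bounded, $u\in L^2H^1$, and $\partial_tf+\dv(fu)=G\in L^1$ in $I\times Q$. Then $f$ has a representative in $C(I;L^2(Q))$, and for $B\in C^1$,
\begin{equation}\label{DL}
\partial_tB(f)+\dv(B(f)u)+(fB'(f)-B(f))\dv u=B'(f)G\quad\text{in }\mathcal D'.
\end{equation}
Apply this to $T_k(\rho)$ and use
\begin{equation}\label{tail}
\|\rho-T_k(\rho)\|_1\le k^{1-\gamma}\|\rho\|_\gamma^\gamma .
\end{equation}
It follows that every weak solution has $\rho\in C(J;L^1)$. Hence $[\rho,m]\in C(J;H)$.

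\begin{proposition}\label{comp}
Let $\gamma>9/8$ and $0\le\eps_n\to0$. Let $[\rho_n,m_n]$ be weak solutions for the pressures $p_n(z)=p(z)+\eps_nz^2$. Suppose that on each bounded interval $I\subset J$ they are defined for large $n$, and that
\begin{equation}\label{bounds}
\sup_I\int_Q\big(\rho_n|u_n|^2+p_n(\rho_n)\big)+\int_I\Big(\|u_n\|_{H^1}^2+\int_{\partial Q}\rho_{\partial,n}^\gamma|u_b\cdot\nn|\Big)\le C_I .
\end{equation}
Assume one of the following:
\begin{enumerate}
\item[(i)] $J=\R$, and $\|\rho_n(t)\|_\gamma$ is bounded uniformly in $n$ and $t$;
\item[(ii)] $J=(0,\infty)$, $\rho_n\in C([0,\infty);L^1)$, and $\rho_n(0)\to\rho_0$ in $L^1$.
\end{enumerate}
Then a subsequence converges in $H$, locally uniformly on $J$, to a weak solution for the pressure $p$. If $\gamma>6/5$ and each term satisfies \eqref{EI}, with $p_n$ and $P_n=P+\eps_nz^2$, then the limit satisfies \eqref{EI}.
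\end{proposition}

\begin{proof}
Assumption \eqref{A} holds on bounded intervals with $\Pi_n=1+p_n(\rho_n)$. We pass to subsequences freely and denote weak limits by bars.

\emph{Step 1: weak limits.}
The bounds, the equations and the Arzel\`a--Ascoli theorem give, on bounded intervals,
\[
\rho_n\to\rho\ \text{ in }C_wL^\gamma,\qquad m_n\to m\ \text{ in }C_wL^{\frac{2\gamma}{\gamma+1}},\qquad u_n\rightharpoonup u\ \text{ in }L^2H^1 .
\]
The boundary densities converge weakly, and the continuity equation passes to the limit. Likewise $b(\rho_n)\to\ov b$ in $C_wL^2$ for the countably many admissible $b$ whose limits are used below. Hence $b(\rho_n)u_n\rightharpoonup\ov b\,u$.

By \eqref{tail} and Cauchy--Schwarz, $\|m_n-T_k(\rho_n)u_n\|_{L^\infty L^1}\lesssim k^{(1-\gamma)/2}$. Since $\ov{T_k}\uparrow\rho$, it follows that $m=\rho u$. By convexity, $\rho|u|^2=|m|^2/\rho$ belongs to $L^\infty L^1$ on bounded intervals.

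\emph{Step 2: the convective term.}
Let $\xi\in C_c^\infty(J\times Q)$. Apply Lemma \ref{pair} to the components of $\xi(u_n-(u_n)_\ell)$ and use \eqref{int}:
\[
\Big|\iint\xi\,m_n\otimes(u_n-(u_n)_\ell)\Big|\le C_\xi\ell^\alpha .
\]
The limit satisfies \eqref{int} by lower semicontinuity, and so obeys the same estimate. For fixed $\ell$, $(\xi m_n)_\ell\to(\xi m)_\ell$ uniformly. Letting $n\to\infty$ and then $\ell\to0$, we get
\begin{equation}\label{conv}
\rho_nu_n\otimes u_n\to\rho u\otimes u\quad\text{in }\mathcal D'(J\times Q).
\end{equation}

\emph{Step 3: the pressure and the effective viscous flux.}
We temporarily omit the index $n$. Let $b$ be admissible, with $\|b\|_*=\sup_z(|b|+|zb'|)$. The function $f=\xi b(\rho)$ solves $\partial_tf+\dv(fu)=G$, where $\|G\|_2\le C_\xi\|b\|_*$.

By Newton's theorem, the smooth field $A=\nabla\Delta^{-1}(\eta_{1/2}-\eta)$ is supported in $\ov B_1$. Put $A^\ell=\ell^{-2}A(\cdot/\ell)$ and $\varphi=A^\ell*f$. For small $\ell$, this is a gradient field with compact support in $J\times Q$. It is smooth in $x$, with $\partial_t\varphi\in L^2L^\infty$. So it may be used in the momentum equation. We have
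\[
\dv\varphi=f_{\ell/2}-f_\ell,\qquad|\varphi|\lesssim\ell\|f\|_\infty,\qquad
\int\bS:\nabla\varphi=\nu\int\dv u\,\dv\varphi,
\]
where $\nu=\lambda+4\mu/3$. The field $z=\partial_t\varphi+u\cdot\nabla\varphi$ equals
\[
z(x)=A^\ell*G(x)+\sum_j\int\partial_jA^\ell(x-y)\,(u_j(x)-u_j(y))\,f(y)\,dy .
\]
Since $\|\nabla^iA^\ell\|_1\lesssim\ell^{1-i}$, the $H^1$ translation estimate gives, at a.e.\ time,
\[
\ell^{-1}\|z\|_2+\|\nabla z\|_2\lesssim\|G\|_2+\|f\|_\infty\|\nabla u\|_2 .
\]
Lemma \ref{pair} and \eqref{int} now bound the inertial term $\iint m\cdot z$ by $C_\xi\|b\|_*\ell^\alpha$. Summing the tested momentum equation over the dyadic scales at most $\ell$, we obtain
\begin{equation}\label{flux}
\Big|\iint(\Pi_n-\nu\dv u_n)\big(f_n-(f_n)_\ell\big)\Big|\le C_\xi\|b\|_*\ell^\alpha,\qquad f_n=\xi b(\rho_n).
\end{equation}

First take $\xi\ge0$ and $b(z)=\vartheta(z/k)$, where $\vartheta$ is smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Then $\|f_n(t)\|_1\lesssim1/k$, and \eqref{flux} gives
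\[
\iint_{\{\rho_n\ge2k\}}\xi\,\Pi_n\le C_\xi\big(\ell^\alpha+\ell^{-3}k^{-1}+k^{-1/2}\big).
\]
Thus $p(\rho_n)$ is locally equi-integrable, and $\eps_n\rho_n^2\to0$ in $L^1_{\rm loc}(J\times Q)$.

Let $X,X'$ be independent random variables distributed according to the Young measure of $(\rho_n)$ at $(t,x)$, so that $\E X=\rho$. For fixed $b$ and $\ell$, the functions $(f_n)_\ell$ converge uniformly. Letting $n\to\infty$ and then $\ell\to0$ in \eqref{flux} gives Lions' identity
\begin{equation}\label{lions}
\nu\big(\ov{b\dv u}-\ov b\,\dv u\big)=\Cov(p,b):=\tfrac12\E\big[(p(X)-p(X'))(b(X)-b(X'))\big].
\end{equation}
By \eqref{P}, $|p(X)-p(X')|\gtrsim|X-X'|^\gamma$. Hence $\Cov(p,T_k)\gtrsim(\Var T_k(X))^{(\gamma+1)/2}$. On the other hand, for bounded $I\subset J$, \eqref{lions} and Cauchy--Schwarz give
\[
\int_I\int_Q\Cov(p,T_k)\lesssim\Big(\int_I\int_Q\Var T_k(X)\Big)^{1/2}.
\]
So the last integral is bounded uniformly in $k$. By Fatou's lemma,
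\begin{equation}\label{var}
\Var X\in L^1(I\times Q).
\end{equation}

\emph{Step 4: no oscillation enters through the boundary.}
Suppose that $0\le D\le C\Var T_k(X)$ for some $k$. Suppose also that $\partial_tD+\dv(Du)=G$ in $\mathcal D'(J\times Q)$, with $G\in L^1_{\rm loc}(J;L^1(Q))$. We claim that
\begin{equation}\label{bdry}
\frac d{dt}\int_QD\le\int_QG\quad\text{in }\mathcal D'(J).
\end{equation}
Let $\phi^\eps=\vartheta(d/\eps)$ and $\omega^\eps=(u_b\cdot\nabla\phi^\eps)_+$. By Hardy's inequality, $(u-u_b)\cdot\nabla\phi^\eps\to0$ in $L^1_{\rm loc}(J;L^1(Q))$. Testing the weak limit of \eqref{ren} with $\zeta(1-\phi^\eps)$ therefore gives
\[
\iint\zeta\,\ov b\,\omega^\eps\longrightarrow\int_J\int_{\Gamma_{\rm in}}\zeta\,b(\rho_b)\,|u_b\cdot\nn|
\]
for $\zeta\in C^1_c(J\times(Q\cup\Gamma_{\rm in}))$. This extends to all $\zeta\in C_c(J\times\ov Q)$ by uniform approximation, because the region where $u_b\cdot\nabla d<a$ contributes $O(a)$ to both sides.

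Extend $\rho_b$ continuously to $\ov Q$, and use this limit for $b=T_k^2$, $T_k$ and $1$. For $0\le\psi\in C^1_c(J)$ we get
\[
\iint\psi\,\Var T_k(X)\,\omega^\eps\le\iint\psi\,\E\big[(T_k(X)-T_k(\rho_b))^2\big]\,\omega^\eps\longrightarrow0 .
\]
Consequently $\limsup_{\eps\to0}\iint\psi D\,u\cdot\nabla\phi^\eps\le0$. Testing the equation for $D$ with $\psi\phi^\eps$ proves \eqref{bdry}.

\emph{Step 5: strong convergence of the density.}
For an integer $R\ge1$ define $B_R$ and $\beta_R$ by
\[
B_R''(z)=\frac{T_R'(z)}{z+1/R},\qquad B_R=0\ \text{ on }[3R,\infty),\qquad\beta_R=zB_R'-B_R .
\]
Both functions are admissible. As $R\to\infty$, we have $B_R''\uparrow1/z$ and $0\le\beta_R'\uparrow1$ for $z>0$.

Let $k\ge6R$, so that $B_R\circ T_k=B_R$. Then $D=\ov{B_R}-B_R(\ov{T_k})$ satisfies $0\le D\le R\Var T_k(X)$. We have
\[
\partial_t\ov{T_k}+\dv(\ov{T_k}\,u)=G_k:=\ov{(T_k-\rho T_k')\dv u}.
\]
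By \eqref{DL} and \eqref{lions},
\begin{equation}\label{D}
\partial_tD+\dv(Du)=-\nu^{-1}\Cov(p,\beta_R)+\big(\beta_R(\ov{T_k})-\ov{\beta_R}\big)\dv u-B_R'(\ov{T_k})G_k .
\end{equation}

The last term vanishes outside $Y_k=\{\ov{T_k}\le3R\}$. Since $0\le T_k-zT_k'\le T_k\mathbf 1_{\{z>k\}}$, its norm in $L^1(I\times Q)$ is at most
\[
C_{R,I}\Big(\iint_{Y_k\cap(I\times Q)}\E\big[T_k(X)^2\mathbf 1_{\{X>k\}}\big]\Big)^{1/2}.
\]
On $Y_k$, the inequality $X>k$ implies $T_k(X)\le2(T_k(X)-\ov{T_k})$. The integrand is thus at most $4\Var X$. It is also at most $\E[X^2\mathbf 1_{\{X>k\}}]$, which tends to $0$ a.e. By \eqref{var}, the last term in \eqref{D} tends to $0$ in $L^1$ as $k\to\infty$.

Apply \eqref{bdry} to \eqref{D} and let $k\to\infty$. With $y_R=\int_Q(\ov{B_R}-B_R(\rho))\ge0$ we obtain
\begin{equation}\label{yR}
y_R'+\nu^{-1}\int_Q\Cov(p,\beta_R)\le\int_Q|\ov{\beta_R}-\beta_R(\rho)|\,|\dv u| .
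\end{equation}
As $R\to\infty$, $\ov{\beta_R}-\beta_R(\rho)\to\E[X-\rho]=0$ a.e. This difference is dominated by $(\Var X)^{1/2}\in L^2$. Hence the right side of \eqref{yR} tends to $0$ in $L^1(I)$. By monotone convergence,
\[
y_R\uparrow y:=\int_Q\big(\E[X\log X]-\rho\log\rho\big),
\]
and for some $c>0$,
\begin{equation}\label{y}
y'+c\int_Q\E|X-\rho|^{\gamma+1}\le0\quad\text{in }\mathcal D'(J).
\end{equation}

In case (i), $y$ is nonnegative, bounded and nonincreasing on $\R$. So $\int_Q\E|X-\rho|^{\gamma+1}$ is integrable over $\R$. For every $\eps>0$ and $a,b\ge0$,
\[
|a\log a-b\log b|\le\eps(1+a^\gamma+b^\gamma)+C_\eps|a-b|^{\gamma+1}.
\]
Thus $y\le C\eps+C_\eps\int_Q\E|X-\rho|^{\gamma+1}$, with $C$ independent of $t$ and $\eps$. It follows that $y(-\infty)=0$, and so $y=0$.

In case (ii), the convergences of Step 1 hold up to $t=0$. As $t\to0$ we have $\ov{B_R}(t)\rightharpoonup B_R(\rho_0)$ and $\rho(t)\rightharpoonup\rho_0$. By convexity $y_R(0+)=0$. Integrating \eqref{yR} from $0$ and letting $R\to\infty$ again gives $y=0$.

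In both cases the Young measure is a Dirac mass, by strict convexity of $z\log z$. Along a subsequence, $\rho_n\to\rho$ a.e.

\emph{Step 6: conclusion.}
By Steps 2, 3 and 5, the momentum equation and \eqref{ren} pass to the limit. So $[\rho,m]$ is a weak solution.

The functions $T_k(\rho_n)$ and $T_k(\rho_n)^2$ converge in $C_wL^2$. Their limits equal $T_k(\rho)$ and $T_k(\rho)^2$ at every time, by continuity. Hence $T_k(\rho_n(\tau_n))\to T_k(\rho(\tau))$ strongly in $L^2$ whenever $\tau_n\to\tau\in J$. With \eqref{tail}, this gives $\rho_n\to\rho$ in $L^1$, locally uniformly in time. The corresponding convergence of $m_n$ follows from the compact embedding of $L^{2\gamma/(\gamma+1)}$ into $W^{-k_0,2}$.

Finally, let $\gamma>6/5$. By Theorem \ref{wall}, the convergence \eqref{conv} holds against all functions in $C_c(J\times\ov Q)$. The same theorem, Step 3 and $|P|\lesssim1+p$ give
\[
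p_n(\rho_n)\to p(\rho),\qquad P_n(\rho_n)\to P(\rho)\qquad\text{in }L^1(I\times Q),\quad I\Subset J .
\]
Therefore $\mathcal E_n$ and the right side of \eqref{EI} converge in $\mathcal D'(J)$. The inflow term converges as well. The dissipation and the outflow term are weakly lower semicontinuous, by convexity and $P_n\ge P$. This proves \eqref{EI} for the limit.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
For $v\in H^1_0$, integration by parts gives $\int\bS(\nabla v):\nabla v\ge\mu\|\nabla v\|_2^2$. So \eqref{EI} and $\mathcal E_n\le\ov E$ imply \eqref{bounds}. Apply Proposition \ref{comp}(i) with $\eps_n=0$. The energy is convex and lower semicontinuous in $[\rho,m]$, so the limit satisfies $\mathcal E(t)\le\ov E$ for all $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{erg}]
We argue as in \cite{FFH}. For $\tau_n\to\infty$, apply Theorem \ref{main} to $S_{\tau_n}[\rho,m]$ on $(-\tau_n/2,\infty)$, where the energy is at most $\ov E+o(1)$. This shows that the forward orbit is relatively compact in $\mathcal T$ and that $\omega$ consists of solutions of the stated type. Hence $\omega$ is nonempty, compact and invariant, and $\operatorname{dist}(S_t[\rho,m],\omega)\to0$.

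The measures $\mathcal V_T=T^{-1}\int_0^T\delta_{S_t[\rho,m]}\,dt$ are therefore tight, and their limit points as $T\to\infty$ are carried by $\omega$. These limit points are invariant, because a shift by $\tau$ changes $\mathcal V_T$ by at most $2|\tau|/T$ in total variation. The invariant probability measures on $\omega$ thus form a nonempty compact convex set. It has an extreme point, which is ergodic. If this set is $\{\mathcal V\}$, then $\mathcal V_T\to\mathcal V$. Testing with $z\mapsto F(z(0))$ gives the convergence of time averages.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
We use the existence theorem of \cite{CJN}, with the differential form of the energy inequality from \cite{FF}. It applies when \eqref{P} holds with an exponent greater than $3/2$. For data as in Theorem \ref{exist}, it gives a finite energy weak solution on $(0,\infty)$ that attains the data, has $\rho\in C([0,\infty);L^1)$, and satisfies the energy inequality integrated from $t=0$.

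We may assume $\gamma\le3/2$. The pressure $p_n=p+n^{-3}z^2$ then satisfies \eqref{P} with exponent $2$. Take the initial data
\[
\rho_{0,n}=\min(\rho_0,n),\qquad m_{0,n}=\rho_{0,n}\,m_0/\rho_0,
\]
with $m_{0,n}=0$ where $\rho_0=0$. They converge in $L^1$ and have bounded energies. The energy inequality and Gronwall's lemma give \eqref{bounds} on every interval $(0,T)$, uniformly in $n$. Proposition \ref{comp}(ii) yields the solution. The weak convergences in Step 1 of its proof are uniform up to $t=0$, so the initial data are attained.
\end{proof}

\end{document}
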